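\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{indentfirst}

\providecommand{\pt}{\partial}
\providecommand{\ra}{\rightarrow}
\providecommand{\da}{\downarrow}
\providecommand{\al}{\alpha}
\providecommand{\bt}{\beta}
\providecommand{\gm}{\gamma}
\providecommand{\dt}{\delta}
\providecommand{\ve}{\varepsilon}
\providecommand{\tht}{\theta}
\providecommand{\kp}{\kappa}
\providecommand{\lb}{\lambda}
\providecommand{\sm}{\sigma}
\providecommand{\om}{\omega}
\providecommand{\vphi}{\varphi}
\providecommand{\R}{\mathbb R}
\providecommand{\cN}{\mathcal N}
\providecommand{\cV}{\mathcal V}
\providecommand{\cW}{\mathcal W}
\providecommand{\1}{\mathbf 1}
\providecommand{\Vol}{\mathrm{Vol}}
\providecommand{\size}{\mathrm{size}}

\begin{document}

\title{On the Laplace spectrum of symplectic fibrations and symplectic manifolds}
\author{Claude}
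\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laplacians of metrics compatible with a symplectic form are studied.
For a Hamiltonian fibration $P$ over the sphere, defined by a loop
$\gm$, Polterovich introduced the supremum $\lb_1(P)$ of the first
eigenvalue over compatible metrics, bounded it from above, and raised
the problem of computing it. We prove that, for every closed connected
fiber and every $k\geq 1$,
$$\lb_k(P)=\dfrac{8\pi k}{\|\gm\|_+} \ ,$$
where $\|\gm\|_+$ is the positive part of the Hofer norm. On a closed
symplectic manifold of dimension at least four we prescribe any finite
part of the spectrum, multiplicities included, by a compatible metric.
We also find all strong and all norm limits of the resolvents of such
metrics. The proofs use rapidly oscillating symplectic shears and
averaging over the ergodic components of a fast diffusion.
\end{abstract}

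\section{Introduction}

Let $(M,\om)$ be a closed connected symplectic manifold of dimension
$2n$. An almost complex structure $J$ is called compatible with $\om$ if
$$g_J(v,w)=\om(v,Jw)$$
is a Riemannian metric. All these metrics have the same volume form
$\mu=\om^n/n!$. We write $\Delta_J\geq 0$ for the Laplacian of $g_J$ and
$0=\lb_0<\lb_1(g_J)\leq\lb_2(g_J)\leq\ldots$ for its eigenvalues. We ask
what restrictions the symplectic structure puts on these numbers.

On surfaces there are restrictions. J.Hersch \cite{He} proved that
$\lb_1\cdot\text{Area}\leq 8\pi$ on the sphere, and Yang and Yau
\cite{YY} gave a bound in every genus. Thus the numbers
$$\Lambda_k(\Sigma)=\sup_{\sm}\lb_k(\sm)\,\text{Area}(\sm) \ ,$$
where $\sm$ runs over the smooth metrics on a closed surface $\Sigma$,
are non-trivial invariants. Karpukhin, Nadirashvili, Penskoi and
I.Polterovich \cite{KNPP} showed that
$$\Lambda_k(S^2)=8\pi k \ , \ k\geq 1 \ . \eqno(1.1)$$
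In dimension three and higher a general metric can have any finite part
of its spectrum prescribed (Colin de Verdi\`ere \cite{CdV}), and fixing
the volume does not bound $\lb_1$ (see \cite{CD}, \cite{Lo}).

The symplectic case was first considered by L.Polterovich \cite{P}. He
proved that $\lb_1(g_J)$ is unbounded on products $T^4\times M$. Mangoubi
\cite{Ma} did the same for $T^2\times M$, and Buhovsky \cite{Bu} for all
closed symplectic manifolds with $n\geq 2$.

It was also found in \cite{P} that an upper bound reappears on a
Hamiltonian fibration $p:P\ra S^2$ if one requires $p$ to be holomorphic.
Such a fibration is defined by a class $\gm$ of loops of Hamiltonian
diffeomorphisms of the fiber. The supremum $\lb_1(P)$ of the first
eigenvalue is an invariant of the fibration, and an argument of Li and
Yau \cite{LY} leads to the estimate
$$\lb_1(P)\leq 8\pi/\|\gm\|_+ \eqno(1.2)$$
in terms of Hofer's geometry (\cite[Theorems 1.5.B, 1.9.A]{P}). The
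problem of computing $\lb_1(P)$, even in simple examples, is raised in
\cite[\S 1.4]{P}. For a trivial fibration with fiber of dimension at
least four, \cite{Bu} gives $\lb_1(P)=\infty$. As far as we know, no
finite value of this invariant has been determined.

In this paper we solve this problem: (1.2) is always an equality. So the
positive part of the Hofer norm of a loop is a spectral quantity. The
result covers two-dimensional fibers, all eigenvalues $\lb_k$, and bases
of any genus. We then return to a single symplectic manifold with
$n\geq 2$ and go from the unboundedness of $\lb_1$ to a full description.
Every finite list of positive numbers begins the positive spectrum of a
compatible metric, and every symmetric conservative Markov generator on
$L^2(\mu)$ is a limit of operators $\Delta_J$.

Our tools come from the theory of equations with a small parameter.
Layered media are a basic device of homogenization (see \cite{MT}). In
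the limit for an operator $\ve^{-1}L_0+L_1$, a domain where $L_0$ is
non-degenerate shrinks to a vertex of a graph whose weight is the volume
of the domain (Freidlin and Hu \cite{FH}); we need a spectral form of
this effect. Thin, highly conducting wires produce non-local terms (see
\cite{MK}, \cite{Mo}), and Camar-Eddine and Seppecher \cite{CS} used them
to describe all limits of isotropic diffusion energies in a
three-dimensional domain. Theorem 2.4 is a symplectic counterpart of
their result. The passage from approximate to exact eigenvalues through
complete graphs is due to \cite{CdV}. The new ingredients are Lemmas 3.1
and 3.2. They show that the diffusion matrix can be increased at will, in
the limit, without leaving the class of compatible structures.

Section 2 contains the definitions and the statements. They are proved in
Section 3. The convergence lemmas used there are collected in Section 4.

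\section{Main results}

We begin with fibrations. The definitions are those of \cite{P}, except
that the base may have any genus.

Let $\Sigma$ be a closed connected oriented surface. Let $p:P\ra\Sigma$
be a smooth fibration whose fibers carry symplectic forms, depending
smoothly on the base point, and are symplectomorphic to a closed
connected manifold $(M,\Omega)$ of dimension $2n\geq 2$. We denote all
these forms by $\Omega$. The orientations of the base and of the fiber
orient $P$. Let $\cW$ be the set of symplectic forms on $P$ which restrict
to $\Omega$ on the fibers and define this orientation. We assume that
$\cW$ is not empty, as is the case for Hamiltonian fibrations. Put
$$s(\om)=\dfrac{\Vol(M,\Omega)}{\Vol(P,\om)} \ , \qquad
\size(P)=\sup_{\om\in\cW}s(\om) \ .$$
The volumes are taken with respect to $\Omega^n/n!$ and
$\om^{n+1}/(n+1)!$, so $s(\om)$ depends only on the cohomology class of
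$\om$.

A metric $g=\om(\cdot,\widehat J\cdot)$ on $P$ is \textit{compatible with
the fibration} if $\om\in\cW$, the almost complex structure $\widehat J$
is compatible with $\om$, and $dp\circ\widehat J=I\circ dp$ for some
positively oriented complex structure $I$ on $\Sigma$. Let $\lb_k(P)$ be
the supremum of $\lb_k(g)$ over all such metrics.

\

\textbf{Theorem 2.1.} \textit{Let $\om\in\cW$ and $k\geq 1$. The supremum
of $\lb_k(g)$ over the metrics compatible with the fibration whose
symplectic form is cohomologous to $\om$ equals
$\Lambda_k(\Sigma)\,s(\om)$. In particular,}
$$\lb_k(P)=\Lambda_k(\Sigma)\,\size(P) \ .$$

\

Let now $\Sigma=S^2$, and let $P$ be obtained by gluing two copies of
$M\times D^2$ by a loop in the class
$\gm\in\pi_1(\mathrm{Ham}(M,\Omega))$. A loop is generated by a
Hamiltonian $F:M\times S^1\ra\R$ with zero mean over $M$ at each time. The
number $\|\gm\|_+$ is the infimum of $\max F$ over the loops in the class
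$\gm$; the sign conventions are those of \cite{P}. Theorem 1.9.A of
\cite{P} states that $\size(P)=1/\|\gm\|_+$. Combining this identity with
(1.1) and Theorem 2.1 we get

\

\textbf{Theorem 2.2.} \textit{For every Hamiltonian fibration over $S^2$
and every $k\geq 1$,}
$$\lb_k(P)=\dfrac{8\pi k}{\|\gm\|_+} \ .$$
\textit{Both sides are infinite when $\|\gm\|_+=0$.}

\

Here is an example. Let the fiber be $\mathbb{CP}^{\ell-1}$, with lines
of area $1$. Let $P_{q,\ell}$, $1\leq q\leq\ell-1$, correspond to the loop
which multiplies the first $q$ homogeneous coordinates by $e^{2\pi it}$.
By \cite[\S 1.9]{P}, $\size(P_{q,\ell})=\ell/(\ell-q)$. Hence
$$\lb_1(P_{q,\ell})=\dfrac{8\pi\ell}{\ell-q} \ ,$$
and Theorem 1.4.A of \cite{P} is sharp. Every trivial fibration has
$\lb_1(P)=\infty$. This includes $S^2\times S^2\ra S^2$, although the
first eigenvalue of its fiber is bounded by Hersch's theorem.

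\

The remaining two results concern a closed connected symplectic manifold
$(M,\om)$ of dimension $2n\geq 4$. Here $\om$ is fixed and only $J$
varies. By \cite{YY}, the restriction on the dimension cannot be removed.

\

\textbf{Theorem 2.3.} \textit{Let $0<l_1\leq l_2\leq\ldots\leq l_N$ and
$T>0$. There is a smooth compatible $J$ such that}
$$\lb_k(g_J)=l_k \ \text{ \textit{for} } \ k=1,\ldots,N \ , \qquad
\lb_{N+1}(g_J)>T \ .$$

\

Put $R(J)=(1+\Delta_J)^{-1}$. All these operators act on the same space
$L^2(\mu)$. We call a self-adjoint operator $R$ on this space a
\textit{Markov resolvent} if $0\leq R\leq 1$, $R\1=\1$, and the operators
$$G_\bt=R\,(1+(\bt-1)R)^{-1} \ , \ \bt\geq 1 \ , \eqno(2.1)$$
take non-negative functions to non-negative functions. If $e^{-tA}$ is a
symmetric conservative Markov semigroup, then $R=(1+A)^{-1}$ is a Markov
resolvent, with $G_\bt=(\bt+A)^{-1}$.

\

\textbf{Theorem 2.4.} \textit{An operator is a strong limit of a sequence
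$R(J_m)$, with $J_m$ smooth and compatible, if and only if it is a Markov
resolvent. It is a limit of such a sequence in the operator norm if and
only if it is a compact Markov resolvent.}

\

For instance, the Laplacian of any Riemannian metric with volume form
$\mu$ is a norm resolvent limit of operators $\Delta_J$. So is its square
root.

\section{Proof of the main results}

The idea can be seen on a single square. Suppose the diffusion matrix
contains the term $h^2$, where $h$ is a vector field. Replace $h$ by
$h+fX$, where $f$ oscillates rapidly, with mean $0$ and mean square $1$,
and is constant along $h$ and $X$. In the limit the matrix gains the term
$X^2$. On a manifold, such a replacement is a linear symplectic shear of
the frame. On a fibration, it is a change of the connection whose effect
on the volume form is small. Repeating it, we make the diffusion very
fast along the fibers, or inside given domains. What remains is a
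diffusion on the base, or a Markov chain on a graph.

We need some notation. Let $\cN$ be a closed connected manifold (it will
be $P$ or $M$) with a smooth volume $\nu$ and an auxiliary metric. A
\textit{tensor} is a bounded measurable field of symmetric bilinear forms
on $T^*\cN$. For vector fields $X,Y$ we denote by $XY$ the tensor with
quadratic form $\xi\mapsto\xi(X)\xi(Y)$. A tensor $a$ is \textit{elliptic}
if $\kp^{-1}|\xi|^2\leq a(\xi,\xi)\leq\kp|\xi|^2$ for some $\kp\geq 1$. A
family is uniformly elliptic if one $\kp$ serves for all its members.
Define $A_a:H^1(\cN)\ra H^{-1}(\cN)$ by
$$\langle A_au,v\rangle=\int_\cN a(du,dv)\,d\nu \ .$$
For elliptic $a$ let $R(a)=(1+A_a)^{-1}$, acting on $L^2(\nu)$. For a
continuous function $\rho>0$ let $\lb_k(a,\rho)$ be the eigenvalues of the
form $\langle A_au,u\rangle$ on $L^2(\rho\nu)$. Fix smooth functions
$u_1,u_2,\ldots$ which are dense in the unit ball of $H^1$, and put
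$$\|a\|_*=\sum_{m=1}^\infty 2^{-m}\|A_au_m\|_{H^{-1}} \ .$$
This is a seminorm. A uniformly bounded sequence of tensors tends to zero
in it exactly when the corresponding operators $H^1\ra H^{-1}$ tend to
zero strongly.

\

Let us write the metrics compatible with a fibration in these terms. Let
$V=\ker dp$. The horizontal bundle of $\om\in\cW$ is the $\om$-orthogonal
complement of $V$. The structure $\widehat J$ preserves $V$, hence also
the horizontal bundle, and on the latter it is the lift of $I$. So the
compatible metrics correspond to triples $(\om,I,J)$, where $\om\in\cW$,
$I$ is a positively oriented complex structure on $\Sigma$, and $J$ is a
complex structure on $V$ compatible with $\Omega$. These three objects can
be chosen independently.

Fix $I$, $J$ and a positive area form $\tau$ on $\Sigma$. The volume form
$\nu=p^*\tau\wedge\om^n/n!$ does not depend on $\om\in\cW$. Let
$e_1,e_2=Ie_1$ be a local frame on $\Sigma$ with $\tau(e_1,e_2)=1$, and
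let $h_1,h_2$ be its horizontal lift. Let $a^V$ be the sum of the squares
of an orthonormal basis of $V$; it depends only on $J$. Put
$$\rho_\om=\om(h_1,h_2)>0 \ , \qquad
a_\om=\rho_\om a^V+h_1^2+h_2^2 \ . \eqno(3.1)$$
These do not depend on the frame. The vectors $h_1,h_2$ are orthogonal to
$V$ and to each other, and have squared length $\rho_\om$. Therefore the
metric $g$ has volume form $\rho_\om\nu$ and Dirichlet integral
$\int a_\om(du,du)\,d\nu$. Thus $\lb_k(g)=\lb_k(a_\om,\rho_\om)$.

\

\textbf{Lemma 3.1.} \textit{Let $\om\in\cW$ and let $X$ be a smooth
section of $V$. There are forms $\om_m\in\cW$, cohomologous to $\om$, such
that the tensors $a_{\om_m}$ are uniformly elliptic and}
$$\|a_{\om_m}-a_\om-X^2\|_*\ra 0 \ , \qquad
\max|\rho_{\om_m}-\rho_\om|\ra 0 \ .$$

\

\textbf{Proof.} For a function $\vphi$ on an open subset of $P$, define
the vertical field $X_\vphi$ by $\Omega(X_\vphi,w)=d\vphi(w)$, $w\in V$.
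Then $d\vphi(X_\vphi)=0$.

Fix a small $\dt>0$. Let $X(q)\neq 0$. Choose $\vphi$, linear in a chart
around $q$, with $d\vphi(q)=\om(X(q),\cdot)$. At $q$ we have
$d\vphi\neq 0$, $X_\vphi=X$ and $d\vphi(h_1)=d\vphi(h_2)=0$. Let
$\widetilde h$ be the orthogonal projection of $h_2$ to $\ker d\vphi$ in
the auxiliary metric. In a small neighborhood of $q$,
$$|X_\vphi-X|<\dt \ , \qquad |d\vphi(h_1)|<\dt \ , \qquad
|\widetilde h-h_2|<\dt \ . \eqno(3.2)$$
These neighborhoods cover the set $\{X\neq 0\}$. By regularity of $\nu$,
all of this set except a part of measure less than $\dt$ is filled by
finitely many disjoint compact sets, each lying in one of the
neighborhoods. Choose smooth functions $0\leq\chi_\al\leq 1$, equal to $1$
on these compact sets, with disjoint compact supports in the corresponding
neighborhoods. Let $\vphi_\al$ be the corresponding functions, and let
$\tht_\al$ be the pull-back to $P$ of the local $1$-form on $\Sigma$ which
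equals $0$ on $e_1$ and $1$ on $e_2$. Put
$$\om'=\om+\sum_\al d(G_\al\tht_\al) \ , \qquad
G_\al=\sqrt2\,\ve\,\chi_\al\sin(\vphi_\al/\ve) \ .$$
This form is closed, is cohomologous to $\om$, and restricts to $\Omega$
on the fibers.

We compute on the support of one $\chi_\al$ and drop the index. The
constants in $O(\ve)$ may depend on $\dt$. Those in $O(\dt)$ depend on
neither $\dt$ nor $\ve$. Let $f=\sqrt2\,\chi\cos(\vphi/\ve)$, so that
$dG=f\,d\vphi+O(\ve)$. For vertical $Y,w$ and $i=1,2$ we have
$$\om'(h_i+Y,w)=\Omega(Y,w)-\tht(h_i)\,dG(w) \ .$$
Hence the horizontal lifts with respect to $\om'$ are
$$h_1'=h_1 \ , \qquad h_2'=h_2+X_G=h_2+fX_\vphi+O(\ve) \ . \eqno(3.3)$$
By (3.2),
$$\om'(h_1',h_2')=\rho_\om+dG(h_1)+G\,d\tht(h_1,h_2)
=\rho_\om+O(\dt)+O(\ve) \ . \eqno(3.4)$$
This is positive if first $\dt$ and then $\ve$ are taken small. Then
$\om'$ is non-degenerate on $V$ and on its complement, and it defines the
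right orientation. So $\om'\in\cW$, and (3.4) is a formula for
$\rho_{\om'}$. The field $fX_\vphi$ is bounded independently of $\dt$ and
$\ve$. Thus (3.1), (3.3) and (3.4) show that the tensors $a_{\om'}$ are
uniformly elliptic. They also give
$$a_{\om'}-a_\om=\chi^2X_\vphi^2
+2\sqrt2\cos(\vphi/\ve)\,\chi\,\widetilde hX_\vphi
+\cos(2\vphi/\ve)\,\chi^2X_\vphi^2+O(\dt)+O(\ve) \ .$$
Both $\widetilde h$ and $X_\vphi$ lie in $\ker d\vphi$. By Lemma 4.2(ii)
the two oscillating terms tend to zero in $\|\cdot\|_*$ as $\ve\da 0$.
Finally, $\sum_\al\chi_\al^2X_{\vphi_\al}^2$ is uniformly bounded and tends
to $X^2$ in $L^2$ as $\dt\da 0$, so Lemma 4.2(i) applies to the
difference. It remains to take $\dt_m\da 0$ and sufficiently small
$\ve_m$. $\square$

\

\textbf{Proof of Theorem 2.1.} Consider a triple $(\om,I,J)$ with metric
$g$. Let $\tau_\om$ be the area form on $\Sigma$ obtained by integrating
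$\om^{n+1}/(n+1)!$ over the fibers. Let
$\sm=\tau_\om(\cdot,I\cdot)$. This is a metric of area $\Vol(P,\om)$. For
$u=f\circ p$, formula (3.1) and the conformal invariance of the Dirichlet
integral on $\Sigma$ give
$$\int_Pa_\om(du,du)\,d\nu=\Vol(M,\Omega)\int_\Sigma|df|_\sm^2\,\tau_\om
\ , \qquad \int_Pu^2\rho_\om\,d\nu=\int_\Sigma f^2\,\tau_\om \ .$$
So the $k$-th eigenvalue of the form restricted to such functions is
$$\Vol(M,\Omega)\,\lb_k(\sm)=s(\om)\,\lb_k(\sm)\,\text{Area}(\sm) \ .
\eqno(3.5)$$
The min-max principle gives $\lb_k(g)\leq\Lambda_k(\Sigma)s(\om)$. This is
the upper bound, as in \cite{LY}, \cite{P}.

For the lower bound, keep $I$ and $J$ fixed. For a tensor $b\geq 0$ let
$$S(b)=\sup\{\lb_k(a_{\om'}+b,\rho_{\om'}):\ \om'\in\cW,\ [\om']=[\om]\}
\ .$$
Apply Lemma 3.1 to each $\om'$ and use Lemma 4.1. We obtain
$S(b)\geq S(b+X^2)$ for every smooth vertical field $X$. Choose smooth
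vertical fields $X_1,\ldots,X_r$ which span $V$ at every point, and let
$b=X_1^2+\ldots+X_r^2$. After $r$ steps we get, for every $t>0$,
$$S(0)\geq S(tb)\geq\lb_k(a_\om+tb,\rho_\om) \ .$$
The fibers are connected. Hence the functions $u\in H^1(P)$ with
$b(du,du)=0$ a.e.\ are exactly the functions $f\circ p$ with
$f\in H^1(\Sigma)$. By Lemma 4.4 the right hand side tends to the number
(3.5) as $t\ra\infty$. So $S(0)$ is at least this number.

It remains to choose $I$. Let $\sm_0$ be any metric on $\Sigma$, scaled to
have area $\Vol(P,\om)$. The form $\tau_\om$ does not depend on $I$. By
Moser's theorem \cite{Mos}, two positive area forms of the same total area
differ by a diffeomorphism isotopic to the identity. So we may assume that
$\tau_\om$ is the area form of $\sm_0$. Let $I$ be the rotation by $\pi/2$
in the metric $\sm_0$. Then $\sm=\sm_0$. The supremum of (3.5) over
$\sm_0$ is $\Lambda_k(\Sigma)s(\om)$. $\square$

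\

From now on $\cN=M$, $\nu=\mu$ and $2n\geq 4$. We call a tensor
\textit{compatible} if at almost every point it is the sum of the squares
of a symplectic basis. The smooth compatible tensors are exactly the duals
of the metrics $g_J$, and for them $R(a)=R(J)$.

\

\textbf{Lemma 3.2.} \textit{Let $a$ be an elliptic compatible tensor and
let $b\geq 0$ be a tensor. Let $X_\al$ be finitely many bounded measurable
vector fields, at most one of which is non-zero at each point. Let $K$ be
a compact set of vectors $c=(c_\al)$ with $c_\al\geq 0$. Then there are
smooth compatible tensors $a_{m,c}$, uniformly elliptic in $m$ and $c$ and
continuous in $c\in K$ in the uniform norm, such that}
$$\lim_{m\ra\infty}\ \sup_{c\in K}\
\Big\|a_{m,c}-a-b-\sum_\al c_\al X_\al^2\Big\|_*=0 \ .$$

\

\textbf{Proof.} We first construct measurable compatible tensors, and
begin with $b=0$. Divide $M$ into finitely many measurable sets, each
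relatively compact in a Darboux chart. On each of them approximate the
collection $(a,X_\al)$ uniformly by a simple function whose values lie in
the range of this collection. After a further subdivision we may thus
assume that $a$ and the $X_\al$ are constant on each set in Darboux
coordinates. This changes the bounds by at most a factor $2$.

Where all $X_\al$ vanish we leave $a$ unchanged. Consider a set on which
$X=X_\al\neq 0$. Let $J$ be the complex structure defined by $a$, and let
$e=X/|X|_{g_J}$. Complete $e,Je$ to an orthonormal symplectic basis. Then
$a=e^2+(Je)^2+a''$, where $a''$ is the sum of the squares of the other
vectors. The basis stays symplectic if a multiple of $X$ is added to $Je$.
Since $2n\geq 4$, there is a non-zero linear function $\vphi$ with
$d\vphi(e)=d\vphi(Je)=0$. Let $f=\mathrm{sign}\sin(\vphi/\ve)$. The tensor
$$e^2+(Je+\sqrt{c_\al}\,fX)^2+a''
=a+c_\al X^2+2\sqrt{c_\al}\,f\,(Je)X \eqno(3.6)$$
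is compatible and continuous in $c$. By Lemma 4.2(ii) its last term tends
to zero in $\|\cdot\|_*$ as $\ve\da 0$, uniformly in $c$. The ellipticity
constant of (3.6) is bounded in terms of that of $a$, of $\sup|X_\al|$ and
of $K$. It does not depend on the accuracy of the approximation.

A general $b$ equals $Y_1^2+\ldots+Y_{2n}^2$, where the $Y_i$ are the
columns of $b^{1/2}$ in a measurable orthonormal frame. Apply the above
construction to $Y_1,\ldots,Y_{2n}$ in turn, without a parameter, each
time starting from the compatible tensor just obtained. Then apply it once
more with the fields $X_\al$. The errors in the seminorm add up, and each
can be made as small as we wish. The number of steps is fixed, so the
ellipticity constant stays bounded. Denote the resulting family by
$\widetilde a_c$.

It remains to smooth this family. The polar decomposition gives a smooth
bundle map $\Phi$ from positive definite forms to compatible ones, which
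fixes the compatible forms (see \cite[Proposition 2.5.6]{MS}). Let
$S_\eta$ be the mollification of tensors by means of a partition of unity
and convolution with a non-negative kernel of width $\eta$. For small
$\eta$ the tensors $\Phi(S_\eta\widetilde a_c)$ are smooth, compatible,
uniformly elliptic and continuous in $c$. The family $\widetilde a_c$ is
compact in $L^2$, and $\Phi$ is Lipschitz on uniformly elliptic forms.
Hence $\Phi(S_\eta\widetilde a_c)\ra\widetilde a_c$ in $L^2$ as
$\eta\da 0$, uniformly in $c$. Lemma 4.2(i) finishes the proof. $\square$

\

The choice $b=ta$, together with Lemma 4.1, already recovers the theorem
of \cite{Bu}. To obtain more, we approximate finite weighted graphs.

Let $D_1,\ldots,D_N$ be disjoint smoothly embedded closed balls in $M$.
Let $D_0$ be the closure of the complement of their union; it is
connected. Let $\cV\subset L^2(\mu)$ be the space of functions equal to a
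constant $u_i$ on each $D_i$, and let $\Pi$ be the orthogonal projection
onto $\cV$. For $c=(c_{ij})_{0\leq i<j\leq N}$ define a symmetric operator
$L_c$ on $\cV$ by
$$\langle L_cu,u\rangle=q_c(u)=\sum_{i<j}c_{ij}(u_i-u_j)^2 \ .$$
The map $c\mapsto L_c$ is a linear isomorphism onto the space of symmetric
operators on $\cV$ which annihilate $\1$. Its inverse is given by
$c_{ij}=-\langle L_c\1_{D_i},\1_{D_j}\rangle$. If all $c_{ij}\geq 0$, put
$R_c=(1+L_c)^{-1}\Pi$.

\

\textbf{Lemma 3.3.} \textit{Let $K$ be a compact set of vectors $c$ with
$c_{ij}\geq 0$, and let $\eta>0$. There are smooth compatible structures
$J_c$, $c\in K$, such that $R(J_c)$ is norm continuous in $c$ and}
$$\|R(J_c)-R_c\|<\eta \ \text{ \textit{for all} } \ c\in K \ .$$

\

\textbf{Proof.} We separate the domains by walls and connect them by
wires. Fix a smooth compatible $J_0$ with tensor $a_0$. Let $y$ be the
signed $g_{J_0}$-distance to $\pt D_0$, and let $W_h=\{|y|<h\}$ for small
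$h>0$. On $W_h$ write $a_0=e^2+(J_0e)^2+a''$, where $e=\nabla y$. Put
$$a_h=h^{3/2}e^2+h^{-3/2}(J_0e)^2+a'' \ \text{ on } W_h \ , \qquad
a_h=h^{-1}a_0 \ \text{ off } W_h \ . \eqno(3.7)$$
This tensor is compatible on $W_h$ and exceeds $a_0$ off $W_h$. So it is
the sum of an elliptic compatible tensor and a non-negative one. Notice
that $y$ is a first integral of the last two terms in $W_h$: we have
$dy(J_0e)=0$ and $a''(dy,\cdot)=0$.

Choose a small closed ball $Z_i$ in the interior of each $D_i$,
$i=0,\ldots,N$, and let $Z=\cup_i Z_i$. Join each pair $Z_i,Z_j$ by an arc
in the complement of the interior of $Z$, transversal to $\pt Z$ at its
ends. The arcs can be taken embedded and disjoint. Thickening them, we get
disjoint tubes $T_{ij}$ with coordinates
$(x_1,x')\in[0,1]\times B_{r_0}$, where $B_r$ is the ball of radius $r$ in
$\R^{2n-1}$. The tube $T_{ij}$ meets $Z$ exactly in its two ends,
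$\{x_1=0\}\subset\pt Z_i$ and $\{x_1=1\}\subset\pt Z_j$. Write
$d\mu=w(x)dx$ in the tube. For $2r<r_0$ put
$$X_{ij}=(w(x)|B_r|)^{-1/2}\,\pt/\pt x_1 \ \text{ on } [0,1]\times B_r \ ,
\qquad X_{ij}=0 \ \text{ elsewhere} \ .$$

Let $H_Z$ be the space of $u\in H^1(M)$ which equal a constant $u_i$ on
each $Z_i$. On $H_Z$ consider the forms
$$Q_{h,c}(u)=\int_Ma_h(du,du)\,d\mu+q_c(u) \ , \eqno(3.8)$$
$$Q_{h,r,c}(u)=\int_Ma_h(du,du)\,d\mu
+\sum_{i<j}c_{ij}\int_Mdu(X_{ij})^2\,d\mu \ . \eqno(3.9)$$
The resolvent $R[Q]$ of a form $Q$ is defined before Lemma 4.3. Lemmas
4.6, 4.5 and 4.4, respectively, give the following limits in the operator
norm, uniformly in $c\in K$:
$$\lim_{h\da 0}R[Q_{h,c}]=R_c \ , \qquad
\lim_{r\da 0}R[Q_{h,r,c}]=R[Q_{h,c}] \ ,$$
$$\lim_{t\ra\infty}R\Big(a_h+t\1_Za_0+\sum_{i<j}c_{ij}X_{ij}^2\Big)
=R[Q_{h,r,c}] \ .$$
Choose $h$, then $r$, then $t$, so that each error is less than $\eta/4$.
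The last family of tensors has the form required in Lemma 3.2. By that
lemma and Lemma 4.1, its resolvents are within $\eta/4$ of those of a
continuous family of smooth compatible tensors. $\square$

\

\textbf{Proof of Theorem 2.3.} Take any balls $D_1,\ldots,D_N$ and let
$m_i=\mu(D_i)$. We first find a complete graph with the given spectrum,
by a construction going back to Soules \cite{So}. Let $E_k$ be the
orthogonal projection of $\cV$ onto the functions with zero mean which are
supported in $D_0\cup\ldots\cup D_k$. The ranges of the $E_k$ increase,
$E_k$ has rank $k$, and
$$\langle E_ku,u\rangle=\dfrac{1}{m_0+\ldots+m_k}
\sum_{0\leq i<j\leq k}m_im_j(u_i-u_j)^2 \ .$$
Let $l_0=0$. The operator
$$\sum_{k=1}^N(l_{N+1-k}-l_{N-k})E_k$$
has eigenvalues $0,l_1,\ldots,l_N$. All its coefficients are non-negative
and that of $E_N$ is $l_1>0$. So it equals $L_{c^*}$, with all
$c^*_{ij}>0$.

Let $K$ be a closed ball centered at $c^*$ in which all $c_{ij}$ are
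positive. Take the family $J_c$ of Lemma 3.3 with a small $\eta$. Below,
the constants in $O(\eta)$ depend only on $K$ and the $m_i$. For some
$\tht>0$ the spectrum of $R_c$ on $\cV$ lies in $[2\tht,1]$ for all
$c\in K$, while $R_c=0$ on $\cV^\perp$. Let $\Pi_c$ be the spectral
projection of $R(J_c)$ for the interval $[\tht,1]$. It is continuous in
$c$, and $\Pi_c=\Pi+O(\eta)$. Therefore
$$U_c=\Pi_c\,(\Pi\,\Pi_c|_\cV)^{-1/2}$$
is an isometry of $\cV$ onto the range of $\Pi_c$. It is continuous in $c$
and differs from the inclusion of $\cV$ by $O(\eta)$. Both projections fix
$\1$, so $U_c\1=\1$.

The operator $U_c^*\Delta_{J_c}U_c$ on $\cV$ is symmetric and annihilates
$\1$. Hence it equals $L_{F(c)}$ for a unique vector $F(c)$. We have
$$(1+L_{F(c)})^{-1}=U_c^*R(J_c)U_c=(1+L_c)^{-1}+O(\eta) \ .$$
So $F$ is continuous and $F(c)=c+O(\eta)$. For small $\eta$ the map
$c\mapsto c^*+c-F(c)$ sends $K$ into itself. By Brouwer's theorem there is
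$c\in K$ with $F(c)=c^*$. For this $c$ the first $N+1$ eigenvalues of
$\Delta_{J_c}$ are exactly $0,l_1,\ldots,l_N$. The rest of the spectrum of
$R(J_c)$ lies in $[0,\eta]$. Thus $\lb_{N+1}\geq\eta^{-1}-1$, which
exceeds $T$ for small $\eta$. $\square$

\

\textbf{Proof of Theorem 2.4.} By the maximum principle each $R(J)$ is a
Markov resolvent, and it is compact. The right hand side of (2.1) is a
continuous function of $R$ on $[0,1]$. Hence strong limits of Markov
resolvents are Markov resolvents. Norm limits are in addition compact.

Conversely, let $R$ be a Markov resolvent. Fix $\bt\geq 1$ and put
$A_\bt=\bt-\bt^2G_\bt$. We have $0\leq\bt G_\bt\leq 1$ and $A_\bt\1=0$. A
computation with (2.1) gives
$$(1+A_\bt)^{-1}-R=(1-R)^2(1+\bt-R)^{-1} \ ,$$
and the norm of this operator is at most $1/\bt$.

For any system of balls $D_i$, the operator $\Pi A_\bt|_\cV$ equals $L_c$
with
$$c_{ij}=\bt^2\langle G_\bt\1_{D_i},\1_{D_j}\rangle\geq 0 \ .$$
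By Lemma 3.3 the operator
$$R_c=(1+\bt-\bt^2\Pi G_\bt\Pi)^{-1}-(1+\bt)^{-1}(1-\Pi) \eqno(3.10)$$
lies in the norm closure of the set of all $R(J)$. By Vitali's theorem we
can choose systems of balls for which the diameters of $D_1,\ldots,D_N$
and the volume of $D_0$ tend to zero. Then $\Pi\ra 1$ strongly. So
$\Pi G_\bt\Pi\ra G_\bt$ strongly, and in norm if $R$ is compact. The
operators inverted in the first term of (3.10) are at least $1$. Hence
this term tends to $(1+A_\bt)^{-1}$ in the same sense. The second term has
norm at most $1/\bt$. Now let $\bt\ra\infty$ and take a diagonal sequence.
This is possible because the strong topology is metrizable on bounded sets
of operators on $L^2(\mu)$. $\square$

\section{Auxiliary results needed in the proof of the main results}

The lemmas of this section are of a standard kind, and we prove them in
the form in which they were used. The letter $C$ stands for constants
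independent of the parameter which tends to its limit. All the limiting
resolvents are norm continuous in $c$. So convergence uniformly in $c\in K$
follows from convergence along every sequence $c_m\ra c$ in $K$.

\

\textbf{Lemma 4.1.} \textit{Let $a_m,a$ be uniformly elliptic and
$\|a_m-a\|_*\ra 0$. Then $R(a_m)\ra R(a)$ in norm. If moreover the
continuous functions $\rho_m$ tend uniformly to $\rho>0$, then
$\lb_k(a_m,\rho_m)\ra\lb_k(a,\rho)$ for every $k$.}

\

\textbf{Proof.} The operators $T_m=(\rho+A_{a_m})^{-1}$ and
$T=(\rho+A_a)^{-1}$ are uniformly bounded from $H^{-1}$ to $H^1$. The
identity $T_m-T=T_mA_{a-a_m}T$ shows that $T_m\ra T$ strongly. The
embedding $L^2\subset H^{-1}$ is compact, so $T_m\rho\ra T\rho$ in norm on
$L^2$. For $\rho=1$ this is the first statement. In general these are
compact self-adjoint operators on $L^2(\rho\nu)$, and therefore
$\lb_k(a_m,\rho)\ra\lb_k(a,\rho)$. Replacing $\rho$ by $\rho_m$ multiplies
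all Rayleigh quotients by factors which tend uniformly to $1$. $\square$

\

\textbf{Lemma 4.2.} \textit{(i) If uniformly bounded tensors $b_m$ tend to
zero in $L^2$, then $\|b_m\|_*\ra 0$.}

\textit{(ii) Let $B$ be a tensor with compact support in a chart. Let
$\vphi$ be a non-zero linear function in this chart, with
$B(d\vphi,\cdot)=0$. Let $f$ be a bounded measurable periodic function on
$\R$ with zero mean. Then $\|f(\vphi/\ve)B\|_*\ra 0$ as $\ve\da 0$.}

\

\textbf{Proof.} It is enough to test on a smooth function $u$. Part (i)
follows from $\|A_bu\|_{H^{-1}}\leq C\|b\|_{L^2}\max|du|$.

In (ii) we may assume that $\vphi=x_1$. Then
$$\langle A_{f(\vphi/\ve)B}\,u,v\rangle=\int f(x_1/\ve)\,Y\cdot\nabla v\,dx
\ ,$$
where $Y$ is a bounded, compactly supported vector field whose first
component vanishes. Replace $Y$ by a smooth field $Y'$ with the same
properties. The error is at most $C\|Y-Y'\|_{L^2}\|v\|_{H^1}$, uniformly
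in $\ve$. Integration by parts in the variables other than $x_1$ turns the
new integral into $-\int f(x_1/\ve)(\mathrm{div}\,Y')\,v\,dx$. The
functions $f(x_1/\ve)\,\mathrm{div}\,Y'$ tend to zero weakly in $L^2$,
hence in the norm of $H^{-1}$. $\square$

\

Let $Q$ be a closed non-negative quadratic form on an $L^2$ space. Its
domain need not be dense. Its resolvent $R[Q]$ sends $f$ to the unique
minimizer, over the domain, of
$$Q(u)+\|u\|^2-2\langle f,u\rangle \ . \eqno(4.1)$$
For the form $q_c$ on $\cV$ we have $R[q_c]=R_c$. The next lemma is a
compact version of Mosco convergence (see \cite{Mo}).

\

\textbf{Lemma 4.3.} \textit{Let $Q_m,Q$ be such forms, and let $R[Q]$ be
compact. Assume the following.}

\textit{(a) If $Q_m(u_m)+\|u_m\|^2$ is bounded along a subsequence, then
along a further subsequence $u_m\ra u$ in $L^2$, where $u$ is in the
domain of $Q$ and $Q(u)\leq\liminf Q_m(u_m)$.}

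\textit{(b) For each $v$ in a core of $Q$ there are $v_m\ra v$ in $L^2$
with $Q_m(v_m)\ra Q(v)$.}

\textit{Then $R[Q_m]\ra R[Q]$ in norm.}

\

\textbf{Proof.} Otherwise, along a subsequence, there are unit vectors
$f_m$, converging weakly to some $f$, for which $(R[Q_m]-R[Q])f_m$ stays
away from zero. Let $u_m=R[Q_m]f_m$. Then
$Q_m(u_m)+\|u_m\|^2=\langle f_m,u_m\rangle\leq 1$, so (a) gives a limit
$u$. Compare $u_m$ with $v_m$ in (4.1) and pass to the limit. We find that
the value of (4.1) at $u$ does not exceed its value at any $v$ in the
core. Hence $u=R[Q]f$. By compactness $R[Q]f_m$ also tends to $R[Q]f$,
which is a contradiction. $\square$

\

The following averaging statement is a case of the monotone convergence of
forms (see \cite{Si}).

\

\textbf{Lemma 4.4.} \textit{Let $a_m\ra a$ uniformly, where $a$ is
elliptic. Let $b\geq 0$ be a tensor, let $\rho>0$ be continuous, and let
$t_m\ra\infty$. Then the resolvents in $L^2(\rho\nu)$ of the forms
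$\int(a_m+t_mb)(du,du)\,d\nu$ converge in norm to the resolvent of the
form $\int a(du,du)\,d\nu$ restricted to}
$$H_b=\{u\in H^1:\ b(du,du)=0 \text{ a.e.}\} \ .$$
\textit{In particular the eigenvalues converge.}

\

\textbf{Proof.} We check the conditions of Lemma 4.3. A sequence as in (a)
is bounded in $H^1$, and $\int b(du_m,du_m)\,d\nu\leq C/t_m$. A
subsequence converges weakly in $H^1$ and strongly in $L^2$. Weak lower
semicontinuity shows that the limit lies in $H_b$ and gives the inequality
in (a). In (b) take $v_m=v$. $\square$

\

\textbf{Lemma 4.5.} \textit{Let $h$ be fixed, $r\da 0$ and $c(r)\ra c$ in
$K$. Then the forms (3.8), (3.9) satisfy
$R[Q_{h,r,c(r)}]\ra R[Q_{h,c}]$ in norm.}

\

\textbf{Proof.} For $u\in H_Z$ the Cauchy--Schwarz inequality gives
$$\int_Mdu(X_{ij})^2\,d\mu=\dfrac{1}{|B_r|}\int_{B_r}\int_0^1
\Big(\dfrac{\pt u}{\pt x_1}\Big)^2dx_1\,dx'\geq(u_i-u_j)^2 \ . \eqno(4.2)$$
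So $Q_{h,r,c(r)}\geq Q_{h,c(r)}$. Since $a_h$ is elliptic, condition (a)
of Lemma 4.3 follows from Rellich's theorem and weak lower
semicontinuity.

The Lipschitz functions in $H_Z$ form a core. Indeed, after subtracting a
smooth function with the same constant values on the $Z_i$, an element of
$H_Z$ lies in $H_0^1(M\backslash Z)$. Let $v\in H_Z$ be Lipschitz. Let
$\zeta$ be smooth, equal to $1$ on $B_1$ and supported in $B_2$. Put
$v_r=v$ outside the tubes, and
$$v_r=v+\zeta(x'/r)\,\big(v_i+(v_j-v_i)x_1-v\big) \ \text{ in } T_{ij} \ .$$
The correction vanishes on both ends of the tube, so $v_r\in H_Z$. For
$v_r$ the inequality (4.2) is an equality. The gradient of the correction
is at most $C/r$, on a set of volume at most $Cr^{2n-1}$. Hence
$\|v_r-v\|_{H^1}^2\leq Cr^{2n-3}\ra 0$, as $2n\geq 4$. This proves (b).
$\square$

\

\textbf{Lemma 4.6.} \textit{Let $h\da 0$ and $c(h)\ra c$ in $K$. Then
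$R[Q_{h,c(h)}]\ra R_c$ in norm.}

\

\textbf{Proof.} We again use Lemma 4.3. Let $u\in H_Z$ and
$Q_{h,c(h)}(u)+\|u\|^2\leq C$. The values $u_i$ on the fixed balls $Z_i$
are bounded. Let $D_i^h=D_i\backslash W_h$. These domains are connected
and uniformly bi-Lipschitz equivalent to $D_i$, by maps which fix $Z_i$.
So the Poincar\'e and trace inequalities hold in them with constants
independent of $h$. By (3.7), $\int_{D_i^h}|du|^2d\mu\leq Ch$. Since
$u=u_i$ on $Z_i$, we get
$$\|u-u_i\|^2_{L^2(D_i^h)}+\|u-u_i\|^2_{L^2(\pt D_i^h)}\leq Ch \ .$$
The wall $W_h$ is swept out by normal segments of length $2h$ starting on
$\pt D_0^h$. Integrating along them and using (3.7) once more, we obtain
$$\int_{W_h}u^2d\mu\leq Ch\|u\|^2_{L^2(\pt D_0^h)}
+Ch^2\int_{W_h}du(e)^2d\mu\leq Ch+Ch^2h^{-3/2}\leq Ch^{1/2} \ .$$
Thus $u-\sum_iu_i\1_{D_i}\ra 0$ in $L^2$. Along a subsequence the values
$u_i$ converge. Since $Q_{h,c(h)}\geq q_{c(h)}$, condition (a) holds.

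For $v\in\cV$ let $v_h$ equal $v_i$ on $D_i^h$ and be linear in $y$ across
each component of $W_h$. Then $v_h\in H_Z$ and $v_h\ra v$ in $L^2$. In
$W_h$ the function $v_h$ depends on $y$ alone, so only the first term of
(3.7) contributes to its energy. Therefore
$$\int_Ma_h(dv_h,dv_h)\,d\mu\leq Ch^{3/2}\cdot h^{-2}\cdot h=Ch^{1/2} \ .$$
So $Q_{h,c(h)}(v_h)\ra q_c(v)$, which is (b). $\square$

\end{document}
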